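\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=teal]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\graph}{\mathrm{gr}}
\newcommand{\ilip}{\mathrm{Lip}_{\W}}
\newcommand{\leb}{\mathscr{L}^{n-1}}
\newcommand{\shaus}{\mathscr{S}^{Q-1}_\infty}
\DeclarePairedDelimiter{\scalar}{\langle}{\rangle}
\DeclarePairedDelimiter{\set}{\{}{\}}

\begin{document}

\title[Lipschitz approximation in plentiful groups]{A direct proof of the Lipschitz approximation in plentiful groups}
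\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Pinamonti, Stefani and Verzellesi on the approximation of almost minimal boundaries in plentiful groups by intrinsic Lipschitz graphs.
The argument translates the set along horizontal segments of increasing height.
It uses neither the compactness of minimizers nor the structure theory of sets of finite perimeter, and its only external input about Carnot groups is the isoperimetric inequality.
It also yields a height estimate in every plentiful group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

The regularity of sets minimizing the horizontal perimeter in a Carnot group is a long-standing problem.
In Euclidean space, the theory can be started by showing that a minimal boundary with small excess agrees with a Lipschitz graph outside a set controlled by the excess~\cite{SS82,M12}.
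Monti~\cite{M14} carried out this step in the Heisenberg groups $\mathbb H^k$, using the intrinsic Lipschitz graphs of~\cite{FSS06}.
For $k\ge2$, Monti and Vittone~\cite{MV15} then proved a height estimate by means of a slicing formula, and Monti and Stefani~\cite{MS17} used it to improve the approximation.

Pinamonti, Stefani and Verzellesi~\cite{PSV} extended the approximation to \emph{plentiful groups}.
These are the Carnot groups of step~$2$ in which the brackets of any hyperplane of the first layer span the second layer.
By~\cite{LNPV}, they are exactly the groups of step~$2$ in which boundaries with locally constant normal are locally flat.

\subsection{Main result}

Our aim is to give a simpler proof of the theorem of~\cite{PSV}, in the following quantitative form.
The notation is explained in Sections~\ref{sec:prel} and~\ref{sec:graphs}.

\begin{theorem}[Intrinsic Lipschitz approximation]\label{thm:main}
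Let $\G$ be a plentiful group, and let $\Lambda\in[0,\infty)$ and $r_0\in(0,\infty]$ satisfy $\Lambda r_0\le1$.
There are $c,C>0$, depending only on $\G$ and $r_0$, for which the following holds.
Let $L\in(0,1)$ and $\varepsilon=cL^{Q+1}$, and let $\nu$ be a horizontal direction.
Suppose that $E$ is a $(\Lambda,r_0)$-minimizer of the perimeter in $C_{324}$ with $0\in\partial E$ and $\exc:=\exc(E,0,324,\nu)\le\varepsilon$, and set
\[
M=C_1\cap\partial E,
\qquad
M_0=\set[\Big]{q\in M:\sup_{0<r<16}\exc(E,q,r,\nu)\le\varepsilon}.
\]
Then there is $\varphi\colon\W\to\R$ such that, with $\Gamma=\graph(\varphi;D_1)$,
\begin{gather}
\sup_\W|\varphi|\le\min\set[\big]{L,\,C\,\exc^{\frac1{Q+1}}},
\qquad
\ilip(\varphi)\le L,
\qquad
M_0\subset M\cap\Gamma,
\label{eq:main1}
\\
\shaus(M\bigtriangleup\Gamma)\le\frac C\varepsilon\,\exc,
\label{eq:main2}
\\
\int_{D_1}|\nabla^\varphi\varphi|^2\di\leb\le\frac C\varepsilon\,\exc.
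\label{eq:main3}
\end{gather}
\end{theorem}

This contains both~\cite[Th.~1.1]{PSV}, which is the case $\Lambda=0$, $r_0=\infty$, and~\cite[Th.~5.2]{PSV}.
On the way we obtain a height estimate in plentiful groups, whose validity was left open in~\cite{PSV}.

\begin{theorem}[Height estimate]\label{thm:heightintro}
Let $\G$ be a plentiful group and let $E$ be a $(\Lambda,r_0)$-minimizer of the perimeter in $C_{8r}$, with $\Lambda r_0\le1$, $r\le r_0$ and $0\in\partial E$.
Then, with $C$ depending only on~$\G$,
\[
\sup\set[\big]{|h(p)|:p\in C_r\cap\partial E}\le C\,r\,\exc(E,0,8r,\nu)^{\frac1{Q+1}}.
\]
\end{theorem}

The exponent obtained in~\cite{MV15} for the Heisenberg groups is $\frac1{2(Q-1)}<\frac1{Q+1}$.
We do not claim that ours is optimal.

The proof in~\cite{PSV}, the only one we know in this generality, controls the height by contradiction, through the compactness of minimizers and the classification of sets with locally constant normal.
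It then extends the graph by computations with intrinsic cones.
Its final estimates rely on the representation of the perimeter as a Hausdorff measure~\cite{FSS03}, on the area formula and gradient bound of~\cite{D20}, and on the locality theorem of~\cite{AS10}.

We invoke none of these results.
Our main tool is the fundamental theorem of calculus along a horizontal segment (Lemma~\ref{lem:flux}).
It shows that the volume leaving $E$ under a horizontal translation that increases the height is controlled by the excess.
In a plentiful group, \emph{every} translation that increases the height is a product of boundedly many horizontal ones that do so (Lemma~\ref{lem:path}), and the height estimate follows.
The graph is then a level set given by McShane's formula.
A second use of Lemma~\ref{lem:flux} shows that the graph and $\partial E$ have the same normal on $M_0$.

Several ideas are borrowed.
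The set $M_0$ and the covering of $M\setminus M_0$ are as in~\cite{SS82,M12,M14,MS17,PSV}.
Averaging translations along horizontal paths is a classical way to prove Poincar\'e inequalities on groups~\cite{Va87}.
Paths of increasing height were used for sets with constant normal by Bellettini and Le Donne~\cite{BL21}, and in the study of blow-ups by Verzellesi~\cite{Ve26}.
Polygonal perturbations of a horizontal segment in step~$2$ appear in the work of Morbidelli~\cite{Mo20}.
Extending intrinsic Lipschitz graphs as level sets is due to Vittone~\cite{V12,V22}, and finiteness of the perimeter is deduced from monotonicity along lines in~\cite{R22}.

\subsection{Organization of the paper}

Section~\ref{sec:prel} contains the notation and three elementary lemmas.
The height estimate is proved in Section~\ref{sec:plentiful}.
Section~\ref{sec:graphs} deals with cones and graphs, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

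\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups of step 2}

We identify $\G$ with its Lie algebra $V_1\oplus V_2$, which has dimension $n$ and carries a scalar product making the layers orthogonal.
Thus
\[
p\star q=p+q+\tfrac12[p,q].
\]
We put $m_2=\dim V_2$ and $Q=\dim V_1+2m_2$.
For $p=x+t$ with $x\in V_1$ and $t\in V_2$, let $\|p\|=\max\set{|x|,\epsilon_2|t|^{1/2}}$.
As in~\cite{FSS03,PSV}, $\epsilon_2>0$ is fixed so that $d(p,q)=\|q^{-1}\star p\|$ is a distance.
Its open balls are $B_r(p)$ and $B_r=B_r(0)$, and $\shaus$ is its spherical Hausdorff measure of dimension $Q-1$.
The balls $B_r$ are convex in the linear structure.
The Lebesgue measure $|\cdot|$ is left and right invariant, and $|B_r(p)|=|B_1|r^Q$.
A vector $\xi$ also denotes the left-invariant field $\xi\psi(p)=\frac{\mathrm d}{\mathrm ds}\psi(p\star s\xi)|_{s=0}$.

Fix a unit vector $\nu\in V_1$, and let $\nu^\perp$ be its orthogonal complement in $V_1$.
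The \emph{height} $h(p)=\scalar{p,\nu}$ is a $1$-Lipschitz homomorphism with kernel $\W=\nu^\perp\oplus V_2$.
Each point is uniquely written as $p=\pi(p)\star h(p)\nu$ with $\pi(p)\in\W$.
In the coordinates $(w,s)\mapsto w\star s\nu$, the Lebesgue measure is $\di\leb(w)\di s$ and the field $\nu$ is $\partial_s$.
Disks and cylinders are
\[
D_r=B_r\cap\W,
\qquad
C_r=\set{w\star s\nu:w\in D_r,\ |s|<r},
\qquad
C_r(p)=p\star C_r.
\]
The triangle inequality gives $B_{r/2}(p)\subset C_r(p)\subset B_{2r}(p)$.
A constant is \emph{structural} if it depends only on $\G$ with its metric, and in particular not on $\nu$.
Unless stated otherwise, $c$ and $C$ denote positive structural constants.

\subsection{Sets of finite perimeter}

For a Borel set $A\subset\G$, let $A^+$ and $A^-$ be the supports of the Lebesgue measure restricted to $A$ and to $\G\setminus A$.
These closed sets cover $\G$, and $\partial A=A^+\cap A^-$ is the measure-theoretic boundary.
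Almost every point outside $A^-$ lies in $A$, and almost every point outside $A^+$ does not.

The set $A$ has \emph{locally finite perimeter} if the distribution $\xi\one_A$ is a Radon measure for each $\xi\in V_1$.
Then $\xi\one_A=\scalar{\xi,\nu_A}\mu_A$, where the \emph{perimeter} $\mu_A$ is a positive measure concentrated on $\partial A$ and $\nu_A$ is the inner unit normal.
We set
\[
\eta_A=\tfrac12|\nu_A-\nu|^2\mu_A=\mu_A-\nu\one_A,
\qquad
\exc(A,p,r,\nu)=r^{1-Q}\,\eta_A(C_r(p)).
\]
The latter is the \emph{cylindrical excess}.\footnote{This is the first expression in~\cite[Def.~2.4]{PSV}, which is the one used in the proofs there.}

We use the relative isoperimetric inequality~\cite{GN96}: there are structural $c_I>0$ and $\kappa\ge1$ such that, for all $A$ of locally finite perimeter, $p\in\G$ and $r>0$,
\begin{equation}\label{eq:iso}
c_I\min\set[\big]{|A\cap B_r(p)|,\,|B_r(p)\setminus A|}^{\frac{Q-1}Q}\le\mu_A(B_{\kappa r}(p)).
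\end{equation}
The factor $\kappa$ accounts for the passage from Carnot--Carath\'eodory balls to $d$-balls.
For bounded $A$, letting $r\to\infty$ gives $c_I|A|^{(Q-1)/Q}\le\mu_A(\G)$.

\begin{lemma}[Hausdorff measure and perimeter]\label{lem:haus}
Let $A$ have locally finite perimeter, let $Z$ be a Borel set and let $\theta>0$.
If $|A\cap B_r(p)|$ and $|B_r(p)\setminus A|$ are at least $\theta r^Q$ for all $p\in Z$ and $r<1$, then $\shaus(Z)\le C_\theta\,\mu_A(Z)$, with $C_\theta$ depending only on $\G$ and $\theta$.
\end{lemma}

\begin{proof}
By~\eqref{eq:iso}, $r^{Q-1}\le C_\theta\,\mu_A(B_r(p))$ for $p\in Z$ and $r<1$.
Given an open set $U\supset Z$ and $\delta\in(0,1)$, the $5r$-covering lemma gives disjoint balls $B_{r_i}(p_i)\subset U$, with $p_i\in Z$ and $r_i<\delta$, such that the balls $B_{5r_i}(p_i)$ cover $Z$.
Then $\sum_ir_i^{Q-1}\le C_\theta\,\mu_A(U)$.
Let $\delta\to0$ and take the infimum over $U$.
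\end{proof}

\begin{lemma}[Translation identity]\label{lem:flux}
If $A$ has locally finite perimeter, $\xi\in V_1$, and $S$ is a bounded Borel set, then
\begin{equation}\label{eq:flux}
\int_S\big(\one_A(p\star\xi)-\one_A(p)\big)\di p=\int_0^1(\xi\one_A)(S\star s\xi)\di s.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C^1_c(\G)$, put $\psi_s(p)=\psi(p\star(-s\xi))$, so that $\partial_s\psi_s=-\xi\psi_s$.
By right invariance,
\[
\int\psi(p)\big(\one_A(p\star\xi)-\one_A(p)\big)\di p
=\int_A(\psi_1-\psi_0)\di p
=\int_0^1\!\!\int\psi_s\di(\xi\one_A)\di s.
\]
Both sides are integrals of $\psi$ against Radon measures.
These measures therefore coincide, and we may take $\psi=\one_S$.
\end{proof}

\subsection{Perimeter minimizers}

A set $E$ of locally finite perimeter is a \emph{$(\Lambda,r_0)$-minimizer} in an open set $\Omega$ if
\[
\mu_E(B_r(p))\le\mu_F(B_r(p))+\Lambda|E\bigtriangleup F|
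\quad\text{whenever}\quad
E\bigtriangleup F\Subset B_r(p)\Subset\Omega,\ r<r_0.
\]
We always assume $\Lambda r_0\le1$, with $0\cdot\infty=0$.
Minimality will be used only through the next lemma, whose proof is the classical one (compare~\cite[Th.~21.11]{M12} and~\cite{R22}).

\begin{lemma}[Volume density]\label{lem:density}
There is a structural $\theta_0>0$ such that, if $E$ is a $(\Lambda,r_0)$-minimizer in $\Omega\supset B_r(p)$ and $r\le r_0$, then
\[
|E\cap B_r(p)|\ge\theta_0r^Q\quad\text{if }p\in E^+,
\qquad
|B_r(p)\setminus E|\ge\theta_0r^Q\quad\text{if }p\in E^-.
\]
\end{lemma}

\begin{proof}
The complement of $E$ is also a minimizer, so we may assume $p=0\in E^+$.
Let $m(s)=|E\cap B_s|>0$, and let $s<\rho<r$ with $m$ differentiable at $s$.
The horizontal gradient of $\chi=\min\set{1,(\|\cdot\|-s)_+/\delta}$ is bounded by $\delta^{-1}\one_{B_{s+\delta}\setminus B_s}$.
Apply the Leibniz rule to $\chi\one_E$ and $(1-\chi)\one_E$, and let $\delta\to0$.
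By lower semicontinuity of the total variation,
\[
\mu_{E\setminus B_s}(B_\rho)\le\mu_E(B_\rho\setminus\bar B_s)+m'(s),
\qquad
\mu_{E\cap B_s}(\G)\le\mu_E(\bar B_s)+m'(s).
\]
The first inequality and minimality give $\mu_E(\bar B_s)\le m'(s)+\Lambda m(s)$.
The second one and the isoperimetric inequality then give
\[
c_I\,m(s)^{\frac{Q-1}Q}\le2m'(s)+\Lambda m(s)\le2m'(s)+|B_1|^{\frac1Q}\,\frac sr\,m(s)^{\frac{Q-1}Q}.
\]
Hence $(m^{1/Q})'\ge c_I/(4Q)$ almost everywhere on $(0,cr)$, for a structural $c\le1$.
Since $m$ is nondecreasing, the claim follows by integration.
\end{proof}

\section{Plentiful groups and the height estimate}\label{sec:plentiful}

In this section $\G$ is \emph{plentiful}, that is, $[V,V]=V_2$ for every hyperplane $V\subset V_1$.

\subsection{Ascending paths}

The hypothesis on $\G$ enters only here.

\begin{lemma}[Paths with steps of equal height]\label{lem:path}
Let $k=4m_2$.
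There is a structural $c_0$ such that every $g\in\G$ can be written as $g=\xi_1\star\dots\star\xi_k$ with
\[
\xi_i\in V_1,
\qquad
h(\xi_i)=h(g)/k,
\qquad
|\xi_i|\le c_0\|g\|.
\]
\end{lemma}

\begin{proof}
Write $g=x+t$, and choose $m_2$ pairs of vectors in $\nu^\perp$ whose brackets form a basis of $V_2$.
Expanding $t$ in this basis and rescaling the pairs, we get
\[
t=\sum_{j=1}^{m_2}[Y_j,Z_j],
\qquad
Y_j,Z_j\in\nu^\perp,
\qquad
|Y_j|,|Z_j|\le C|t|^{1/2}.
\]
The constant is uniform in $\nu$: after orthogonal projection the same pairs work for all nearby directions, and the unit sphere is compact.

For $a,Y,Z\in V_1$ we have
\begin{equation}\label{eq:four}
(a+Y)\star(a+Z-Y)\star(a-Y-2Z)\star(a+Y+Z)=4a+[Y,Z].
\end{equation}
Indeed, the partial sums of the factors are $P_1=a+Y$, $P_2=2a+Z$, $P_3=3a-Y-Z$ and $P_4=4a$, and the $V_2$-component of the product is
\[
\tfrac12\big([P_1,P_2]+[P_2,P_3]+[P_3,P_4]\big)=[Y,Z].
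\]
With $a=x/k$, the $m_2$ elements $4a+[Y_j,Z_j]$ commute and their product is $g$.
By~\eqref{eq:four}, each is a product of four horizontal vectors of height $h(a)=h(g)/k$.
\end{proof}

\subsection{Height estimate}

We first bound the volume that leaves a set under a translation of positive height.
No minimality is needed for this.

\begin{proposition}[One-sided translation estimate]\label{prop:transl}
Let $E$ have locally finite perimeter and let $B=B_{3/2}$.
For every $g\in\G$ with $h(g)>0$,
\[
\big|\set{p\in B\cap E:p\star g\in B\setminus E}\big|\le C\,\frac{\eta_E(B_2)}{h(g)}.
\]
\end{proposition}

\begin{proof}
Let $\xi\in V_1$ with $h(\xi)>0$.
Then
\[
-\scalar{\xi,\nu_E}\le|\xi|\,|\nu_E-\nu|-h(\xi)\le\frac{|\xi|^2}{4h(\xi)}\,|\nu_E-\nu|^2.
\]
So, if a Borel set $S\subset E$ satisfies $(S\star\xi)\cap E=\emptyset$ and $S\star s\xi\subset B_2$ for $s\in[0,1]$, then~\eqref{eq:flux} gives
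\begin{equation}\label{eq:onestep}
|S|\le\frac{|\xi|^2}{2h(\xi)}\,\eta_E(B_2).
\end{equation}

Let $T$ be the set in the statement.
We may assume $T\ne\emptyset$, so that $\|g\|<3$.
Fix a structural integer $N\ge(6kc_0)^2$.
Since $\|g/N\|\le3/\sqrt N$, Lemma~\ref{lem:path} writes $g/N$ as a product of $k$ horizontal vectors of total length at most $\frac12$.
Repeating it $N$ times, we get $g=\xi_1\star\dots\star\xi_{kN}$ with $|\xi_i|\le1$ and $h(\xi_i)=h(g)/(kN)$.
Put $g_0=0$ and $g_i=\xi_1\star\dots\star\xi_i$.

For $p\in T$, the points $p\star(jg/N)$, $0\le j\le N$, lie on the Euclidean segment from $p$ to $p\star g$, and hence in $B$.
The horizontal polygonal path with vertices $p\star g_i$ therefore stays in $B_2$.
It starts in $E$ and ends outside $E$, so $T$ is covered by the sets
\[
T_i=\set{p\in T:p\star g_{i-1}\in E,\ p\star g_i\notin E},
\qquad 1\le i\le kN.
\]
Apply~\eqref{eq:onestep} to $S=T_i\star g_{i-1}$ and $\xi=\xi_i$, use $|S|=|T_i|$, and sum over $i$.
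\end{proof}

The next result says that no point of the complement of a minimizer lies far above a point of the minimizer.

\begin{theorem}[Separation by height]\label{thm:height}
Let $E$ be a $(\Lambda,r_0)$-minimizer in $\Omega\supset B_{2r}(q)$.
If $p\in E^+$ and $p'\in E^-$ belong to $\bar B_r(q)$, then
\[
h(p')-h(p)\le C\,r\,\big(r^{1-Q}\,\eta_E(B_{2r}(q))\big)^{\frac1{Q+1}},
\]
where $C$ depends only on $\G$ and on an upper bound for $r/r_0$.
\end{theorem}

\begin{proof}
Let $\theta=\theta_0\min\set{1,r_0/r}^Q$.
After a left translation and a dilation, we have $q=0$ and $r=1$.
We may assume $h(p')-h(p)=6\tau>0$, and then $\tau\le\frac13$.
With $B=B_{3/2}$, consider the following subsets of $B$:
\[
U=B_\tau(p)\cap E,
\qquad
S=\set{z\in B:|h(z)-h(p)-3\tau|<\tau},
\qquad
U'=B_\tau(p')\setminus E.
\]
Lemma~\ref{lem:density} gives $|U|,|U'|\ge\theta\tau^Q$.
Also $|S|\ge c\tau$, because $|h(p)+3\tau|+\tau\le\frac43<\frac32$.
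Both $U\times(S\setminus E)$ and $(S\cap E)\times U'$ are contained in
\[
P=\set[\big]{(y,y')\in(B\cap E)\times(B\setminus E):\tau<h(y')-h(y)<5\tau}.
\]
To measure $P$, substitute $y'=y\star g$.
Then $g$ ranges in $\set{g\in B_3:\tau<h(g)<5\tau}$, a set of measure at most $C\tau$.
By Fubini's theorem and Proposition~\ref{prop:transl}, the product measure of $P$ is at most $C\eta_E(B_2)$.
Therefore
\[
c\,\theta\,\tau^{Q+1}\le|U|\,|S\setminus E|+|S\cap E|\,|U'|\le C\,\eta_E(B_2).
\qedhere
\]
\end{proof}

Theorem~\ref{thm:heightintro} follows by comparing a point of $C_r\cap\partial E$ with $0$ in both orders, since $C_r\subset B_{2r}$ and $B_{4r}\subset C_{8r}$.

\section{Cones, Lipschitz graphs and area formula}\label{sec:graphs}

\subsection{Cones}

Let $\lambda\in(0,\frac12]$.
We say that a set $A$ satisfies the \emph{$\lambda$-cone condition} at $q$ if, for all $y\in B_4(q)$,
\begin{equation}\label{eq:cone}
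\begin{aligned}
y\in A^-&\implies h(y)-h(q)\le\lambda\,d(y,q),
\\
y\in A^+&\implies h(y)-h(q)\ge-\lambda\,d(y,q).
\end{aligned}
\end{equation}

\begin{lemma}[Locality]\label{lem:local}
If two sets $E$ and $F$ of locally finite perimeter satisfy the $\lambda$-cone condition at every point of a Borel set $Z_0$, then the measures $\nu_E\mu_E$ and $\nu_F\mu_F$ coincide on $Z_0$.
\end{lemma}

\begin{proof}
Let $A$ be $E$ or $F$, let $Z\subset Z_0$ be compact, and let $\xi\in V_1$ satisfy $|\xi|\le1$ and $h(\xi)>|\xi|/2$.
For $z\in Z$ and $0<\sigma<1$, \eqref{eq:cone} gives $z\star\sigma\xi\notin A^-$ and $z\star(-\sigma\xi)\notin A^+$.
Apply~\eqref{eq:flux} to
\[
S=\set{z\star(-\sigma\xi):z\in Z,\ 0<\sigma<1}.
\]
The left-hand side equals $|S|$.
For $0<s<1$, the set $S\star s\xi$ contains $Z$ and does not meet $\partial A$ outside $Z$, so the right-hand side equals $(\xi\one_A)(Z)$.
Thus $(\xi\one_E)(Z)=|S|=(\xi\one_F)(Z)$.
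The admissible vectors $\xi$ span $V_1$, and we conclude by inner regularity.
\end{proof}

\subsection{Intrinsic Lipschitz graphs}

Given $\varphi\colon\W\to\R$, put $\Phi(w)=w\star\varphi(w)\nu$ and $\graph(\varphi;D)=\Phi(D)$.
The \emph{intrinsic Lipschitz constant} $\ilip(\varphi)$ is the least $L$ such that
\[
|h(p)-h(q)|\le L\,\|\pi(q^{-1}\star p)\|
\quad\text{for all }p,q\in\Phi(\W).
\]
For continuous $\varphi$, the \emph{intrinsic gradient} $\nabla^\varphi\varphi$ is the $\nu^\perp$-valued distribution on $\W$ given by
\[
\scalar{\nabla^\varphi\varphi,\zeta}=\zeta\varphi+\tfrac12[\nu,\zeta](\varphi^2),
\qquad\zeta\in\nu^\perp,
\]
where $\zeta$ and $[\nu,\zeta]$ act as left-invariant fields on $\W$.
This is the divergence form of $(\zeta+\varphi[\nu,\zeta])\varphi$.

The following facts are known~\cite{V12,V22,D20}.
For the graphs we need, their proof is short.

\begin{lemma}[Graphs as level sets]\label{lem:graph}
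Let $u\colon\G\to[-b,b]$ be $\lambda$-Lipschitz, with $\lambda\in(0,\frac12]$, and let $F=\set{h>u}$.
\begin{enumerate}
\item[(i)] We have $\set{h=u}=\graph(\varphi;\W)$ for a continuous $\varphi\colon\W\to[-b,b]$ with $\ilip(\varphi)\le2\lambda$, and $F$ satisfies the $\lambda$-cone condition at each point of this graph.
\item[(ii)] The set $F$ has locally finite perimeter, $|\nabla^\varphi\varphi|\le1$ almost everywhere, and
\[
\nu_F\mu_F=\Phi_\#\big((\nu-\nabla^\varphi\varphi)\leb\big).
\]
In particular, $\mu_F=\Phi_\#\big(\sqrt{1+|\nabla^\varphi\varphi|^2}\,\leb\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of} (i).
For $w\in\W$, the map $s\mapsto u(w\star s\nu)$ is a contraction.
Let $\varphi(w)$ be its fixed point.
Then $\set{h=u}=\Phi(\W)$ and $F=\set{w\star s\nu:s>\varphi(w)}$.
The function $\varphi$ is bounded and has closed graph, so it is continuous.
For $p,q\in\Phi(\W)$ and $g=q^{-1}\star p$,
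\[
|h(g)|=|u(p)-u(q)|\le\lambda\|g\|\le\lambda\|\pi(g)\|+\tfrac12|h(g)|,
\]
whence $\ilip(\varphi)\le2\lambda$.
The cone condition holds since $F^-\subset\set{h\le u}$ and $F^+\subset\set{h\ge u}$.

\medskip

\textit{Proof of} (ii).
Integration in $s$ gives $\nu\one_F=\Phi_\#\leb$.
If $\zeta\in\nu^\perp$ and $|\zeta|\le1$, then $h(\nu\pm\zeta)=1\ge\lambda|\nu\pm\zeta|$.
So $h-u$, and with it $\one_F$, is nondecreasing along the integral curves of $\nu\pm\zeta$.
This means that $-\nu\one_F\le\zeta\one_F\le\nu\one_F$.
Hence $F$ has locally finite perimeter, and $\nu_F\mu_F=\Phi_\#((\nu-v)\leb)$ for some Borel $v\colon\W\to\nu^\perp$ with $|v|\le1$.

To identify $v$, note that $s\nu\star\sigma\zeta=\sigma(\zeta+s[\nu,\zeta])\star s\nu$.
Thus the field $\zeta$ reads $\zeta+s[\nu,\zeta]$ in the coordinates $(w,s)$.
Test $\zeta\one_F$ with $\vartheta(w)\chi(s)$, where $\vartheta\in C^1_c(\W)$, $\chi\in C^1_c(\R)$ and $\chi=1$ on $[-b,b]$.
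Since $\zeta\vartheta$ and $[\nu,\zeta]\vartheta$ have zero integral,
\begin{align*}
\int_\W\scalar{v,\zeta}\,\vartheta\di\leb
&=\int_\W\int_{\varphi(w)}^\infty\chi(s)\big(\zeta\vartheta+s[\nu,\zeta]\vartheta\big)\di s\di\leb(w)
\\
&=-\int_\W\big(\varphi\,\zeta\vartheta+\tfrac12\varphi^2\,[\nu,\zeta]\vartheta\big)\di\leb.
\end{align*}
That is, $v=\nabla^\varphi\varphi$.
\end{proof}

\section{Intrinsic Lipschitz approximation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof, constants may depend on $\G$ and $r_0$.
Recall that $C_1\subset B_2$ and $\eta_E(C_{324})=324^{Q-1}\exc$.

\medskip

\textit{Step~1: the graph}.
We apply Theorem~\ref{thm:height} twice.
First, we use it in $\bar B_2$, comparing a point with $0\in E^+\cap E^-$.
With $b=c_1\exc^{1/(Q+1)}$ and a suitable constant $c_1\ge1$, we get
\begin{equation}\label{eq:slab}
h\le b\quad\text{on }E^-\cap C_1,
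\qquad
h\ge-b\quad\text{on }E^+\cap C_1.
\end{equation}
Next, let $q\in M_0$ and $r=d(y,q)\in(0,4)$.
Then $\eta_E(B_{2r}(q))\le\eta_E(C_{4r}(q))\le\varepsilon(4r)^{Q-1}$, and we use the theorem in $\bar B_r(q)$, comparing $y$ with $q$.
After enlarging $c_1$, we find that~\eqref{eq:cone} holds for $A=E$ at every $q\in M_0$, with $\lambda=c_1\varepsilon^{1/(Q+1)}$.
We choose
\[
\varepsilon=\Big(\frac L{2c_1}\Big)^{Q+1},
\qquad\text{so that}\qquad
b\le\lambda=\frac L2.
\]
In particular, $|h|\le b$ on $M$, and
\begin{equation}\label{eq:lip}
|h(p)-h(q)|\le\lambda\,d(p,q)
\quad\text{for all }p\in M,\ q\in M_0.
\end{equation}

Let $u$ be the truncation at the levels $\pm b$ of
\[
p\mapsto\inf_{q\in M_0}\big(h(q)+\lambda\,d(p,q)\big),
\]
with $u=b$ if $M_0$ is empty.
Then $u$ is $\lambda$-Lipschitz, and $u=h$ on $M_0$ by~\eqref{eq:lip}.
Lemma~\ref{lem:graph} provides a set $F$ and a function $\varphi$ satisfying~\eqref{eq:main1}.

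\medskip

\textit{Step~2: the symmetric difference}.
The function $q\mapsto\eta_E(C_r(q))$ is lower semicontinuous, so $M_0$ is relatively closed in $M$.
Hence $M$, $M_0$ and $K=\pi(M_0)$ are $\sigma$-compact.
Two points with the same projection satisfy $d(p,q)=|h(p)-h(q)|$, so~\eqref{eq:lip} gives $M\cap\pi^{-1}(K)=M_0$.
Therefore
\begin{equation}\label{eq:bad}
M\setminus M_0=M\cap\pi^{-1}(D_1\setminus K),
\qquad
\Gamma\setminus M_0=\Phi(D_1\setminus K).
\end{equation}

Test $\nu\one_E$ with $\vartheta(w)\chi(s)$, where $\vartheta\in C^1_c(D_1)$, $\chi\in C^1_c(-1,1)$ and $\chi=1$ on $[-b,b]$.
By~\eqref{eq:slab},
\[
\int_M\vartheta\circ\pi\di(\nu\one_E)=-\int_{D_1}\vartheta\di\leb\int_b^1\chi'(s)\di s=\int_{D_1}\vartheta\di\leb.
\]
Consequently,
\begin{equation}\label{eq:proj}
(\nu\one_E)\big(M\cap\pi^{-1}(Z)\big)=\leb(Z)
\quad\text{for every Borel set }Z\subset D_1.
\end{equation}
In particular, $\pi(M)$ covers almost all of $D_1$, so $\pi(M\setminus M_0)$ covers almost all of $D_1\setminus K$.

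Each $q\in M\setminus M_0$ has a radius $r_q<16$ with $\eta_E(C_{r_q}(q))>\varepsilon r_q^{Q-1}$.
By the $5r$-covering lemma, there are countably many such points $q_i$, with radii $r_i$, for which the balls $B_{2r_i}(q_i)$ are disjoint and the balls $B_{10r_i}(q_i)$ cover $M\setminus M_0$.
The cylinders $C_{r_i}(q_i)$ are then disjoint subsets of $B_{34}\subset C_{324}$.
Moreover, $\leb(\pi(B_r(q)))\le Cr^{Q-1}$ for every ball, because $w\star s\nu\in B_{3r}(q)$ whenever $w\in\pi(B_r(q))$ and $|s-h(q)|<r$.
It follows that
\begin{equation}\label{eq:small}
\leb(D_1\setminus K)\le C\sum_ir_i^{Q-1}\le\frac C\varepsilon\,\eta_E(C_{324})\le\frac C\varepsilon\,\exc.
\end{equation}
By~\eqref{eq:bad}, \eqref{eq:proj} and Lemma~\ref{lem:graph}(ii),
\[
\mu_E(M\setminus M_0)=\eta_E(M\setminus M_0)+\leb(D_1\setminus K),
\qquad
\mu_F(\Gamma\setminus M_0)\le\sqrt2\,\leb(D_1\setminus K).
\]
Both quantities are thus at most $C\exc/\varepsilon$.

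Lemma~\ref{lem:haus} applies to $E$ on $M\setminus M_0$, by Lemma~\ref{lem:density}.
It also applies to $F$ on $\Gamma\setminus M_0$.
Indeed, for $q\in\Gamma$, the set $F$ contains $q\star\set{h>\frac12\|\cdot\|}$ and misses $q\star\set{h<-\frac12\|\cdot\|}$, and these two cones are nonempty, open and dilation invariant.
Since $M\bigtriangleup\Gamma\subset(M\setminus M_0)\cup(\Gamma\setminus M_0)$, we obtain~\eqref{eq:main2}.

\medskip

\textit{Step~3: the energy}.
Both $E$ and $F$ satisfy the $\lambda$-cone condition on $M_0$, so Lemma~\ref{lem:local} gives $\eta_F(M_0)=\eta_E(M_0)$.
Since $|\nabla^\varphi\varphi|\le1$ and $\Phi(K)=M_0$, Lemma~\ref{lem:graph}(ii) yields
\[
\int_K|\nabla^\varphi\varphi|^2\di\leb
\le3\int_K\Big(\sqrt{1+|\nabla^\varphi\varphi|^2}-1\Big)\di\leb
=3\,\eta_F(M_0)=3\,\eta_E(M_0)\le C\exc.
\]
The integral over $D_1\setminus K$ is at most $\leb(D_1\setminus K)$, which is bounded in~\eqref{eq:small}.
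This proves~\eqref{eq:main3}.
\end{proof}

\end{document}
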